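\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Genus-two pseudo-Anosovs with few fixed points, and the granny knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the fixed-point-free pseudo-Anosov maps of the genus-two surface with one boundary component, completing work of Farber--Reinoso--Wang and Reinoso. This lists the possible monodromies of hyperbolic genus-two knots, in any 3-manifold, whose knot Floer homology has rank one in the top two gradings. It also determines the genus-two L-space knots in every integer homology sphere L-space. We then show that in a homology sphere, such a monodromy with non-integral twisting has at least two fixed points, except possibly for three Alexander polynomials. As a consequence, knot Floer homology detects the granny knot. The classification comes from changing the fibration of a mapping torus until only a 2-braid is left.
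\end{abstract}

\section{Introduction}

Let $S$ be the genus-two surface with one boundary component. A 5-braid lifts to a mapping class of $S$, and so determines a fibered knot in the double cover of $S^3$ branched along its closure. The braid $\delta=\sigma_1\sigma_2\sigma_3\sigma_4$ gives $T(2,5)\subset S^3$, and $\delta^3$ gives a knot $\mathcal K$ in the Poincar\'e sphere $\mathcal P$. Building on Baldwin--Hu--Sivek \cite{BHS}, Farber--Reinoso--Wang \cite{FRW} proved that $T(2,5)$ is the only genus-two L-space knot in $S^3$. Reinoso \cite{Rei} proved that $\mathcal K$ is the only one in $\mathcal P$ with irreducible exterior. The ambient manifold need not be specified in advance:

\begin{mainthm}\label{thm:lspace}
Let $Y$ be an integer homology sphere L-space, and let $K\subset Y$ be a genus-two L-space knot with irreducible exterior. Up to orientation, $(Y,K)$ is $(S^3,T(2,5))$ or $(\mathcal P,\mathcal K)$.
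\end{mainthm}

All three results come from surface dynamics. For $h\in\Mod(S)$, write $\psi_h$ for its geometric representative, $c(h)$ for its fractional Dehn twist coefficient, and $\Delta_h$ for its characteristic polynomial on $H_1(S)$, which is the Alexander polynomial of the binding.

\begin{defn}
A pseudo-Anosov class $h\in\Mod(S)$ is \emph{fixed-point-free} (FPF) if $\psi_h$ has no fixed points on $S$, boundary included. Equivalently, $\psi_h$ has no interior fixed points and $c(h)\notin\zz$.
\end{defn}

Most of the paper is spent on the following classification. The singularity type $(k;\emptyset;k_1,\dots,k_s)$ records $k$ prongs on $\partial S$ and interior singularities with $k_1,\dots,k_s$ prongs.

\begin{mainthm}\label{thm:FPF}
A pseudo-Anosov class $h\in\Mod(S)$ is FPF if and only if, up to conjugation, inversion and Dehn twists about $\partial S$, it is the lift of one of the braids below. In each case $\Delta_h=t^4-t^3+at^2-t+1$.
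\[
\begin{array}{l|c|c}
\text{braid}&\text{singularity type}&a\\ \hline
\gamma_n=\delta^3\sigma_1^n,\quad n\geq2&(6;\emptyset;\emptyset)&1-n\\
\gamma_n=\delta^3\sigma_1^n,\quad n\leq-2&(4;\emptyset;3^2)&1-n\\
\beta=\delta^5(\sigma_4\sigma_3)^2(\sigma_2\sigma_1)^{-2}&(2;\emptyset;3^4)&5\\
\beta'=\delta^5(\sigma_4\sigma_3\sigma_1^{-1}\sigma_2^{-1})^2&(2;\emptyset;3^4)&9
\end{array}
\]
\end{mainthm}

Thus, with two exceptions, every FPF class comes from the monodromy of $\mathcal K$ by twisting along one curve. Throughout, knot Floer homology has $\zz/2$ coefficients.

\begin{cor}\label{cor:botany}
Let $K$ be a null-homologous knot with hyperbolic exterior in a closed oriented 3-manifold, with a minimal Seifert surface $S$ of genus two. If $\HFK(K,[S],i)$ has rank one for $i=1,2$, then $K$ is fibered and its monodromy appears in Theorem \ref{thm:FPF}. In particular $\Delta_K$ determines the exterior of $K$ among such knots, unless $a\in\{5,9\}$, when there are at most two possibilities.
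\end{cor}

The second row of the table was found in \cite{FRW} and the last two in \cite{Rei}, by case analyses of train track maps. The 6-pronged case was left open in \cite{Rei}. Our proof that the list is complete uses neither analysis, and we quote \cite{Rei} only for the fact that the lifts of $\beta$ and $\beta'$ are FPF. Theorem \ref{thm:lspace} is not stated in those papers, although it could also be extracted from their partial classification.

The key dynamical theorem of \cite{FRW} and \cite{Rei} says that a hyperbolic genus-two fibered knot in $S^3$ or $\mathcal P$ with $c(h)\neq0$ has at least one interior fixed point. In almost all cases we find a second one, in any homology sphere.

\begin{mainthm}\label{thm:two}
Let $h\in\Mod(S)$ be the monodromy of a hyperbolic knot in an integer homology sphere, with $c(h)\notin\zz$. Then $\psi_h$ has at least two interior fixed points, unless one of the following holds:
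\begin{itemize}
\item it has none, $h$ comes from $\gamma_2$ as in Theorem \ref{thm:FPF}, and $\Delta_h=t^4-t^3-t^2-t+1$;
\item it has one, $c(h)\in\frac12+\zz$, and $\Delta_h$ is $t^4-t^2+1$ or $t^4-3t^2+1$.
\end{itemize}
\end{mainthm}

The number two is attained, by the lift of $\delta^2\sigma_1^{-4}$ (Remark \ref{rem:sharp}). Theorem \ref{thm:two} reaches beyond L-space knots and gives a detection result in $S^3$.

\begin{mainthm}\label{thm:granny}
If $K\subset S^3$ and $\HFK(K)\cong\HFK(T(2,3)\#T(2,3))$ as bigraded vector spaces, then $K=T(2,3)\#T(2,3)$.
\end{mainthm}

Binns \cite{Binns} showed that the granny knot is the only composite almost L-space knot. The content of Theorem \ref{thm:granny} is that no prime knot imitates it.

There are three things we do not prove. We do not decide whether the second case of Theorem \ref{thm:two} occurs in $S^3$ or $\mathcal P$. We do not classify maps with $c(h)\in\zz$ and no interior fixed points (see Remark \ref{rem:63}). Finally, our method relies on the hyperelliptic involution and says nothing in genus three or more. For recent results on lens space surgeries in higher genus, see \cite{SS}.

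\subsection{Outline of the argument for Theorem \ref{thm:FPF}}

As in \cite{BHS}, an FPF map descends to a pseudo-Anosov map $\phi$ of the sphere. A priori $\phi$ has many fixed points, whose preimages are exchanged upstairs. In Section \ref{sec:reduction} we compare the hyperelliptic cover with the orientation cover of the foliations, and find that $\phi$ has only two or three. Blowing up two of them gives a map of an annulus with at most one fixed point, and Brouwer's lemma confines its rotation numbers to an interval of length one. By Fried's theorem, the suspension flow then has another cross-section, on which the return map is an annular braid with two strands. These braids form the group $\zz*\zz/2$, and a $2\times2$ trace tells us which words can occur. This is done in Sections \ref{sec:family} and \ref{sec:sporadic}. Theorems \ref{thm:two} and \ref{thm:granny} are proved in Section \ref{sec:granny}.

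Lefschetz counts for orientable foliations were used in a similar way in \cite{LT,FRW}, and changing fibrations to relate braids is familiar from work on small dilatations such as \cite{KT}.

\section{Background and setup for the proof of Theorem \ref{thm:FPF}}

\subsection{Fixed points and the hyperelliptic quotient}

We refer to \cite{FLP} for pseudo-Anosov maps, and call a 1-pronged singularity a \emph{pole}. A fixed point with $k$ prongs has index $1-k$ if its prongs are fixed, and index $1$ if they are rotated. Here regular points have $k=2$, and a fixed pole has index $0$. Each interior fixed point of a pseudo-Anosov map of a compact surface is an essential Nielsen class by itself. If the $k$ prongs on a boundary component are fixed, the fixed points on that component form one more class, of index $-k$. The same holds for the interior of an invariant pseudo-Anosov piece of a reducible map, and for any component of the boundary of the whole surface lying in that piece \cite{JG}.

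Let $h\in\Mod(S)$ be pseudo-Anosov with $c(h)\notin\zz$. Collapsing $\partial S$ to a point $p$ gives a map $f$ of the closed surface $\widehat S$, which rotates the $k\geq2$ prongs at $p$. So $f$ is pseudo-Anosov, $p$ has index $1$, and the Lefschetz number is $L(f)=2-\tr h_*$. The pair $(f,p)$ determines $h$ up to boundary twists.

The map $f$ commutes with a hyperelliptic involution $\iota$ preserving its foliations \cite{BH,BHS}. It descends to a pseudo-Anosov map $\phi$ of the sphere, whose poles lie in the set $B$ of six branch points. Prongs double in the cover at points of $B$. The full twist $\delta^5$ lifts to a map freely isotopic to $\iota$, and $\delta^{10}$ lifts to the boundary twist.

\begin{lem}\label{lem:parity}
If $\Delta_h(1)$ is odd, then no two-element subset of $B$ is $\phi$-invariant.
\end{lem}
\begin{proof}
The group $H_1(\widehat S;\zz/2)$ is naturally the group of even subsets of $B$ modulo complementation. An invariant pair would be a nonzero fixed vector of $f_*$.
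\end{proof}

If the foliations of $f$ are orientable and $\lambda$ is the dilatation, then $\lambda$ or $-\lambda$ is an eigenvalue of $f_*$, according to whether $f$ preserves or reverses the orientation of the leaves. All other eigenvalues have smaller absolute value \cite[Theorem 5.3]{McM}.

\subsection{Floer-theoretic input, and Theorem \ref{thm:lspace} from Theorem \ref{thm:FPF}}

\begin{thm}[{\cite[Theorem 1.2]{Ni22}; see also \cite{GS}}]\label{thm:Ni}
Let $K$ be a fibered knot of genus $g$ in a closed oriented 3-manifold. If $\HFK(K,g-1)$ has rank $r$, then the monodromy is freely isotopic to a diffeomorphism with at most $r-1$ fixed points. In particular its Nielsen number is at most $r-1$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:botany} from Theorem \ref{thm:FPF}]
The knot is fibered by \cite{Ni07,Juh}, and its monodromy is pseudo-Anosov. The Nielsen number is zero by Theorem \ref{thm:Ni}, so the monodromy is FPF.
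\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lspace} from Theorem \ref{thm:FPF}]
The knot $K$ is fibered, its Floer homology has rank at most one in each Alexander grading, and the nonzero coefficients of $\Delta_K$ alternate in sign \cite{OS05,Tange,Ni07}. The next-to-top group is nonzero \cite{BVV}. Hence the monodromy $h$ has $\Delta_h=t^4-t^3+t^2-t+1$. The value $a=1$ does not occur in Theorem \ref{thm:FPF}, so $h$ is not pseudo-Anosov, by Corollary \ref{cor:botany}.

Suppose that $h$ preserves an essential multicurve. If some component is non-separating, the components span a nonzero invariant isotropic subspace of $H_1(S)$. Otherwise they cut off one or two one-holed tori, which are either preserved or exchanged. So $\Delta_h$ is reducible or $\tr h_*=0$, and neither is true.

Therefore $h$ is periodic. The capped map has Lefschetz number $1$, so $p$ is its only fixed point. It descends to a rotation of the sphere which fixes one branch point and moves the other five. Hence $h$ is conjugate to the lift of $\delta^q$ with $q$ prime to $5$, and $q$ is odd because $\tr h_*=1$. Then $Y=\pm\Sigma(2,5,|q|)$, which is an L-space only for $|q|\leq3$ \cite{Eft}.
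\end{proof}

\subsection{Rotation numbers and cross-sections}

Take a pseudo-Anosov map of the sphere with fixed points $u,v$. Blow these up to circles, called the \emph{ends}, to get a map $g$ of the closed annulus $A$. Its mapping torus is $V\cong T^2\times I$. A choice of lift $G$ to the universal cover of $A$, and of a generator $D$ of the deck group, gives coordinates $(m,j)$ on $H_1(V)$. The closed orbit through a point with $G^m(\tilde x)=D^j(\tilde x)$ has class $(m,j)$; we call $m$ its \emph{period} and $j$ its \emph{rotation}. Other choices replace $j$ by $\pm j+nm$.

Closed orbits include those on $\partial V$. Write $\partial_u$ for the total class of the orbits through the unstable prongs at $u$. If there are $k$ prongs, then $\partial_u=(k,k\rho)$, where $\rho$ is the rotation number of $G$ on that end.

\begin{lem}\label{lem:brouwer}
Suppose that $g$ has no fixed points in $A$, except possibly one pole. Then the coordinates can be chosen so that the orbit of this pole has class $(1,0)$, and every other closed orbit satisfies $0<j<m$.
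\end{lem}
\begin{proof}
Brouwer's lemma says that an orientation-preserving homeomorphism of the plane with a periodic point that is not fixed has a simple closed curve of index one \cite[\S1]{Franks}. No lift $D^{-n}G$ has a fixed point of positive index. So no interior closed orbit has $j=nm$, apart from the fixed pole. No boundary orbit has $j=nm$ either, since it would consist of fixed points.

A Markov partition codes the closed orbits, in a finite-to-one way, by cycles in a strongly connected graph, and the homology class is additive along cycles. If $j-nm$ took both signs, concatenating cycles would give infinitely many closed orbits with $j=nm$. So all ratios $j/m$ lie in one interval $[n,n+1]$, and only the fixed pole can attain an endpoint. Now change coordinates.
\end{proof}

\begin{thm}[{\cite{Fried82}, \cite[Expos\'e 14]{FLP}}]\label{thm:fried}
A primitive class $\xi\in H^1(V;\zz)$ which is positive on every closed orbit is dual to a connected cross-section of the suspension flow. The return map is pseudo-Anosov, with foliations induced by those of the flow.
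\end{thm}

The cross-section is a fiber of $T^2\times I$, hence an annulus, and its ends have $\xi(\partial_u)$ and $\xi(\partial_v)$ prongs. If all interior singularities of $g$ are poles, the Euler--Poincar\'e formula shows that the cross-section contains
\begin{equation}\label{eq:poles}
\xi(\partial_u)+\xi(\partial_v)
\end{equation}
poles. Any class completing $\xi$ to a basis serves as a rotation coordinate for the return map. The conjugacy class of the return map, together with this coordinate, determines the link of pole orbits in $V$ and the class $m$. It therefore determines $g$ up to conjugacy, since a fibration is determined up to isotopy by its cohomology class.

\subsection{Annular 2-braids}

Mark two opposite points on the core of an annulus. Let $\tau$ be rotation by a half turn, and let $\sigma$ be the half twist about one of the two core arcs joining the points. Consider mapping classes which preserve each end but need not fix it pointwise. They act faithfully, up to sign, on the torus branched over the two points and the two collapsed ends. This identifies their group with
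\[
\Gamma_0(2)/\pm1=\langle\sigma,\tau\mid\tau^2=1\rangle .
\]
Every pseudo-Anosov class is therefore conjugate to a word
\begin{equation}\label{eq:word}
\tau\sigma^{n_1}\tau\sigma^{n_2}\cdots\tau\sigma^{n_r},\qquad r\geq1,\quad n_i\neq0.
\end{equation}
Choose a lift of such a word, and let $J$ be the total rotation of the two marked points, so that $J\equiv r\pmod2$. Put $x=t^{-1/2}-t^{1/2}$ and
\[
T(t)=t^{J/2}\,\tr\prod_{i=1}^r\begin{pmatrix}0&1\\1&n_ix\end{pmatrix}\in\zz[t^{\pm1}].
\]

\begin{lem}\label{lem:twobraid}
The word \eqref{eq:word} is pseudo-Anosov if and only if $|T(-1)|>2$. In that case:
\begin{enumerate}
\item There are at least $|n_1\cdots n_r|$ closed orbits of period one and rotation $(J-r)/2$, where each end is counted at most once. No fixed marked point has smaller rotation.
\item If $r$ is even and an end has rotation number $\rho$, then the sign of $T(-1)$ is $(-1)^\rho$.
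\end{enumerate}
\end{lem}
\begin{proof}
Changing the lift multiplies $T$ by a power of $t$ and shifts all rotations accordingly, so we may assume $J=r$. Take the double cover of the infinite strip branched over all the marked points. Its first homology has a basis $e_i$, $i\in\zz$, lying over the segments between consecutive points, with $e_i\cdot e_{i+1}=1$. Lift $\tau$ so that $e_i\mapsto e_{i+1}$, and let $t=\tau^2$. The lift of $\sigma$ is the product of the Dehn twists about the $e_{2i}$. In the basis $e_0,t^{-1/2}e_1$, the map $\tau\sigma^n$ acts by
\[
t^{1/2}\begin{pmatrix}0&1\\1&nx\end{pmatrix},
\]
up to a convention for the sign of $x$. So $T$ is, up to sign, the trace of the lifted word, and exactly that trace when $r$ is even.

Setting $t=-1$ gives the action on the homology of the torus mentioned above, which proves the first claim. The lift of $\sigma$ is the identity near the ends, and $\tau^2$ turns each end once. So for $r$ even, the induced map of the torus fixes the prongs over an end exactly when $\rho$ is even. This is exactly when its eigenvalues are positive, proving (2).

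For (1), remove the marked points and apply the twisted Lefschetz formula \cite{Fried83}. The twisted homology is concentrated in degree one, so $T$ is a sum of terms $\pm\operatorname{ind}(C)\,t^{j(C)}$ over the Nielsen classes $C$, where $j(C)$ is the rotation. The classes are the regular fixed points, the ends and the fixed poles, and each has index $\pm1$. The lowest term of $T$ is $n_1\cdots n_r\,t^{0}$, which gives the count. Finally, each $\tau$ advances a marked point by half a turn and each $\sigma^{n_i}$ moves it back by at most half a turn. So a fixed marked point has rotation at least $0$.
\end{proof}

\section{Reduction to the annulus}\label{sec:reduction}

Let $\phi$ be the quotient of a pseudo-Anosov map $f$ of $\widehat S$. Remove from its mapping torus the orbits of $B$ and of all singular points. On what remains there are two characters with values in $\{\pm1\}$:
\begin{itemize}
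\item $\varepsilon$, the holonomy of the double cover given by the mapping torus of $f$;
\item $\omega$, the holonomy of the orientations of the unstable leaves.
\end{itemize}
A regular fixed point of $\phi$ outside $B$ gives a loop of period one. This loop has $\varepsilon=1$ exactly when $f$ fixes the preimages of the point, and the index of the point is $-\omega$. If $\phi$ fixes a prong at a removed point, then pushing the orbit of that point along the prong gives a \emph{prong loop} of period one. It has $\omega=1$, and it has $\varepsilon=1$ exactly when $f$ fixes the preimages of the prong.

The product $\chi=\varepsilon\omega$ is trivial on the meridian of a pole. It is nontrivial precisely on the meridians of the set
\[
Z=\{\text{points of }B\text{ with an even number of prongs}\}\cup\{\text{points outside }B\text{ with an odd number}\}.
\]
So $\chi$ extends to the mapping torus of $S^2\setminus Z$. The foliations of $f$ are orientable when $Z$ is empty.

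\begin{lem}\label{lem:annulus}
Suppose that $Z$ has two points, that every singularity of $\phi$ outside $Z$ is a pole, and that $\varepsilon=-1$ on all the period-one loops just described. Then $\phi$ fixes both points of $Z$. After blowing them up, every fixed point in the closed annulus is a pole.
\end{lem}
\begin{proof}
On each of these loops, $\omega=-\chi$.

Suppose that $\phi$ exchanges the points of $Z$. The double cover of $S^2$ branched over $Z$ is a sphere, and $\phi$ has two lifts to it. The fixed points of one lift lie over the fixed points of $\phi$ with $\chi=1$, and those of the other lie over the ones with $\chi=-1$. The latter are poles or regular points with $\omega=1$, so they have index $0$ or $-1$. But each lift has Lefschetz number $2$, a contradiction.

So $\phi$ fixes both points, and $\chi$ is a character of $H_1(V)$. Forgetting the poles, the fixed points of class $(1,j)$ form one Nielsen class of the annulus map. Its index is zero, because the map is isotopic to a rotation. On this class $\chi$ is constant, and hence so is $\omega$. If $\omega=-1$, the class consists of regular points of index $1$, so it is empty. If $\omega=1$, it consists of regular points of index $-1$, ends of negative index and poles of index $0$, so it contains only poles.
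\end{proof}

\begin{prop}\label{prop:cases}
Let $h\in\Mod(S)$ be FPF. Then one of the following holds.
\begin{enumerate}
\item[(I)] $\psi_h$ has type $(6;\emptyset;\emptyset)$ or $(4;\emptyset;3^2)$. The map $\phi$ has five poles and a 3-pronged point $z$. Its only fixed points are $z$ and a regular point $y$, it rotates the prongs at both, and $p\in\{z,y\}$.
\item[(II)] $\psi_h$ has type $(2;\emptyset;3^4)$. The map $\phi$ has six poles and two 3-pronged points $z_1,z_2$. Its only fixed points are $z_1$, $z_2$ and the pole $p$, and it rotates the prongs at $z_1$ and $z_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $p$ is the only fixed point of $f$, it is fixed by $\iota$, so $k$ is even. Also $\tr h_*=1$, no other point of $B$ is fixed by $\phi$, and $\varepsilon=-1$ on all period-one loops. No interior singularity is the only one with its number of prongs. The Euler--Poincar\'e formula therefore leaves the types $(6;\emptyset;\emptyset)$, $(4;\emptyset;3^2)$, $(2;\emptyset;4^2)$ and $(2;\emptyset;3^4)$.

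First suppose that $Z$ is empty. This covers type $(6;\emptyset;\emptyset)$, and type $(2;\emptyset;4^2)$ when $\iota$ exchanges the 4-pronged points. If $-\lambda$ were an eigenvalue of $f_*$, the two eigenvalues other than $-\lambda^{\pm1}$ would be reciprocals with sum $1+\lambda+\lambda^{-1}$. One of them would exceed $\lambda$, which is impossible. So $f$ preserves the orientation of the leaves, and rotates the prongs at $p$ by a nonzero even number of steps. This forces $k=6$, and $\phi$ rotates the three prongs at $p$. The map $\iota f$ reverses the orientation of the leaves, so all of its fixed points have index $1$. Since $L(\iota f)=3$, they are $p$ and one pair exchanged by $\iota$. This is case (I).

In the remaining cases Lemma \ref{lem:annulus} applies. For type $(2;\emptyset;4^2)$ with both 4-pronged points in $B$, these two points make up $Z$, and the lemma says that they are fixed. This is a contradiction. For type $(4;\emptyset;3^2)$ we have $Z=\{p,z\}$, and the lemma gives (I). For type $(2;\emptyset;3^4)$ we have $Z=\{z_1,z_2\}$, and it gives (II).
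\end{proof}

\section{The strata $(6;\emptyset;\emptyset)$ and $(4;\emptyset;3^2)$}\label{sec:family}

\begin{prop}\label{prop:family}
In case (I), up to conjugation, inversion and boundary twists, $h$ is the lift of $\gamma_n$ for some $n$ with $|n|\geq2$.
\end{prop}
\begin{proof}
Blow up $z$ and $y$. By Lemma \ref{lem:brouwer}, every closed orbit has $0<j<m$. Hence $\partial_y=(2,1)$, and $\partial_z$ is $(3,1)$ or $(3,2)$. Replacing $j$ by $m-j$ if necessary, we may assume $\partial_z=(3,1)$.

Apply Theorem \ref{thm:fried} to $\xi=j$. Both ends of the cross-section have one prong, and by \eqref{eq:poles} it contains two poles. So the return map is a word \eqref{eq:word}. Use $m$ as its rotation coordinate; then $J=5$ and $r$ is odd. Lemma \ref{lem:twobraid} gives a closed orbit with $j=1$ and $m=(5-r)/2$. Since $j<m$, we get $r=1$. The return map is thus $\tau\sigma^n$ for some $n$. Here $T(-1)=\pm2n$, so $|n|\geq2$.

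It follows that the link of pole orbits is obtained from a curve of class $(5,2)$ on the middle torus of $V$ by inserting $n$ half twists between two neighboring strands. Now read this link in the original fibration $m$. It is the annular braid $R\sigma^{\pm n}$, where $R$ rotates five equally spaced points by $2/5$ of a turn, and $\sigma$ is the half twist exchanging two neighbors.

Regard the end at $p$ as the boundary of a disk, and the other end as its center. Then $\sigma$ is $\sigma_1$, and $R$ is $\delta^{2}$ or $\delta^{-2}$ modulo full twists. So up to conjugation and inversion, $h$ is the lift of $\delta^{5l}\gamma_{n'}$ with $n'=\pm n$. The center has linking number $3+5l$ with this braid, and its two preimages are exchanged exactly when this number is odd. Hence $l$ is even.
\end{proof}

\begin{prop}\label{prop:converse}
For $|n|\geq2$, the lift $h$ of $\gamma_n$ is an FPF pseudo-Anosov class, with the singularity type and polynomial listed in Theorem \ref{thm:FPF}.
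\end{prop}
\begin{proof}
Modulo full twists, $\gamma_n$ is the annular braid $R^{-1}\sigma^n$. As in the last proof, its link exterior in $V$ also fibers with monodromy $\tau\sigma^{\pm n}$, which is pseudo-Anosov by Lemma \ref{lem:twobraid}. So the exterior is hyperbolic, and $R^{-1}\sigma^n$ is pseudo-Anosov.

We can support $\sigma^n$ in a sector narrower than $2/5$ of a turn. Then $R^{-1}\sigma^n$ has no fixed points. By Nielsen theory its pseudo-Anosov representative has none either, on the closed annulus. In particular the ends have $k_1,k_2\geq2$ prongs. The Euler--Poincar\'e formula says that $k_1+k_2+E$ is the number of poles, where $E\geq0$ is the contribution of the other interior singularities. So at least four marked points are poles, and then all five are, since none is fixed. If $E=1$ there would be a fixed 3-pronged point. Hence $E=0$ and $\{k_1,k_2\}=\{2,3\}$.

Forgetting the center leaves a pseudo-Anosov braid, whose lift has type $(6;\emptyset;\emptyset)$ or $(4;\emptyset;3^2)$. The preimages of the center are exchanged, so $h$ is FPF.

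To find $\Delta_h$, let $c_1,\dots,c_4$ be the classes of the curves over the arcs of $\sigma_1,\dots,\sigma_4$, and put $c_5=-(c_1+\dots+c_4)$. With indices modulo $5$ we have $c_i\cdot c_{i+1}=1$ and $c_i\cdot c_{i+2}=0$. The lift of $\delta$ sends $c_i\mapsto-c_{i+1}$, and the lift of $\sigma_1$ sends $w\mapsto w+(c_1\cdot w)c_1$. Hence $\tr h_*=1$ and $\tr h_*^2=2n-1$, which gives $a=1-n$.

Reflection in the core circle preserves $R$, inverts $\sigma$ and exchanges the ends. So exactly one of $\gamma_n$ and $\gamma_{-n}$ lifts to type $(6;\emptyset;\emptyset)$. For that one, $\lambda$ is an eigenvalue by the proof of Proposition \ref{prop:cases}. Writing $s=\lambda+\lambda^{-1}>2$, we get $a=\Delta_h(1)=(2-s)(1+s)<0$. So it is the one with positive exponent.
\end{proof}

\begin{rem}\label{rem:sharp}
The other lift of the same sphere map fixes exactly the two preimages of the center in the interior, and has polynomial $\Delta_h(-t)$. The braid $\delta^2\sigma_1^{-4}$ is conjugate to $\delta^5\gamma_4^{-1}$. Its lift thus has polynomial $t^4+t^3-3t^2+t+1$, so it is an open book for a homology sphere, and it has exactly two interior fixed points.
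\end{rem}

\section{The stratum $(2;\emptyset;3^4)$}\label{sec:sporadic}

\begin{prop}\label{prop:sporadic}
In case (II) there are at most two possibilities for $(f,p)$ up to conjugacy.
\end{prop}
\begin{proof}
Blow up $z_1$ and $z_2$. By Lemma \ref{lem:brouwer}, the pole $p$ has class $(1,0)$ and all other closed orbits have $0<j<m$.

We first find the classes $\partial_{z_i}=(3,j_i)$. The prong loop at $p$ has $\varepsilon=-1$ and $\omega=1$, so $\chi(1,0)=-1$. A meridian of $z_i$ gives $\chi(0,1)=-1$. Thus $\chi(m,j)=(-1)^{m+j}$. The character $\varepsilon$ extends over the orbit of $z_i$ and is $-1$ on it, since $f$ exchanges the preimages of $z_i$. So the boundary orbit through the prongs at $z_i$ has $\varepsilon=(-1)^3$. It also has $\omega=1$. Hence $j_i$ is even, and $\partial_{z_1}=\partial_{z_2}=(3,2)$.

Apply Theorem \ref{thm:fried} to $\xi=m-j$. Again both ends have one prong and there are two poles, so the return map is a word \eqref{eq:word}. Use $j$ as its rotation coordinate. The pole orbits have $m=6$ and $\xi=2$ in total, so $J=4$. Both ends have rotation number $2$.

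The pole $p$ is fixed by the return map and has rotation $0$, so $r\geq4$ by Lemma \ref{lem:twobraid}(1). Every other closed orbit has positive rotation. The same lemma then gives $r=4$ and $|n_1n_2n_3n_4|=1$. Since $x^2=-4$ at $t=-1$,
\[
T(-1)=16\,n_1n_2n_3n_4-4(n_1n_2+n_2n_3+n_3n_4+n_4n_1)+2 .
\]
Up to cyclic permutation and an overall sign, the possibilities are
\[
\begin{array}{c|cccc}
(n_1,n_2,n_3,n_4)&(1,1,1,1)&(1,1,1,-1)&(1,1,-1,-1)&(1,-1,1,-1)\\ \hline
T(-1)&2&-14&18&34
\end{array}
\]
Lemma \ref{lem:twobraid} requires $T(-1)>2$, which leaves the last two columns. For each of them, changing the overall sign is a cyclic permutation. So there are at most two return maps, and at most two maps $\phi$, up to conjugacy. Finally, $p$ is the only fixed pole of $\phi$, and $f$ is the lift which rotates the prongs at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FPF}]
Propositions \ref{prop:cases}, \ref{prop:family} and \ref{prop:converse} account for the first two rows. Reinoso \cite[Proposition 4.2]{Rei} shows that the lifts of $\beta$ and $\beta'$ are pseudo-Anosov of type $(2;\emptyset;3^4)$, with no interior fixed points. Multiplying transvections on $H_1(S)$ gives $(\tr h_*,\tr h_*^2)=(1,-9)$ for $\beta$ and $(1,-17)$ for $\beta'$. So $a=5$ and $a=9$, respectively. If the boundary prongs were fixed, the Lefschetz formula would give trace $3$, so both lifts are FPF. They are not conjugate, and by Proposition \ref{prop:sporadic} there are no others.
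\end{proof}

The list in \cite{Rei} contains a third braid in this stratum, $\delta^5\sigma_1^{-3}\sigma_2^{-1}\sigma_3^{-1}\sigma_2(\sigma_3\sigma_4)^2$. It has $a=5$, so it gives the same map as $\beta$.

\begin{rem}\label{rem:63}
It matters that we forbid fixed points on $\partial S$. The lift of $\sigma_4\sigma_3\sigma_1^{-1}\sigma_2^{-1}$ is the monodromy of the knot $6_3$, and has trace $3$. Its sphere map squares to that of $\beta'$. So any fixed point of the capped map other than $p$ lies over some $z_i$ and has index $1$. The Lefschetz number is $-1$, so there is no such point, and the two prongs at $p$ are fixed. This map has no interior fixed points and is not on our list. Accordingly, \cite[Theorem 1.4]{Rei} should be read with the hypothesis $c(h)\notin\zz$, which holds in the applications made there.
\end{rem}

\section{A second fixed point, and the granny knot}\label{sec:granny}

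\begin{proof}[Proof of Theorem \ref{thm:two}]
We have $\Delta_h(1)=\pm1$. If $\psi_h$ has no interior fixed points, Theorem \ref{thm:FPF} applies with $a=\pm1$, and only $\gamma_2$ qualifies.

Suppose that $\psi_h$ has exactly one interior fixed point $q$. The involution $\iota$ preserves $\{p,q\}$, the fixed set of $f$. By Lemma \ref{lem:parity} it cannot fix both points, so it exchanges them. Then $q$ also has $k$ rotated prongs, so $L(f)=2$ and $\tr h_*=0$. Hence $\Delta_h=t^4+at^2+1$ with $a\in\{-1,-3\}$. It remains to show that $k=2$, for then $c(h)\in\frac12+\zz$. The Euler--Poincar\'e formula gives $k\leq4$.

If $k=4$, then $p$ and $q$ are the only singularities and $Z$ is empty, so the foliations are orientable. Since $\Delta_h$ is even, both $\lambda$ and $-\lambda$ are eigenvalues, which is impossible.

If $k=3$, the remaining singularities are two 3-pronged points, since a single 4-pronged point would be fixed. So $Z=\{z_1,z_2\}$, where $z_1$ is the image of $p$. No pole is fixed, the prongs at $z_1$ are rotated, and $f$ fixes nothing but $p$ and $q$. Thus Lemma \ref{lem:annulus} applies, and the annulus map has no fixed points. By Lemma \ref{lem:brouwer} every orbit of period two has class $(2,1)$, and on this class $\chi=\chi(1,0)^2\chi(0,1)=-1$. None of these orbits lies in $B$, by Lemma \ref{lem:parity}. A regular fixed point of $f^2$ lies over such an orbit with $\varepsilon=1$, so it has $\omega=-1$ and index $1$. The four singular points are also fixed by $f^2$, with rotated prongs. Therefore $2+2a=L(f^2)\geq4$, a contradiction.
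\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:granny}]
The knot $K$ has genus two and is fibered \cite{OS04,Ni07}, with monodromy $h$ satisfying $\Delta_h=(t^2-t+1)^2$. The only generator of $\HFK(K)$ in Maslov grading $0$ has Alexander grading $2$, so the Ozsv\'ath--Szab\'o concordance invariant of $K$ equals its genus. The group $\HFK(K,1)$ has rank two, so $h$ has Nielsen number at most one, by Theorem \ref{thm:Ni}.

Suppose that $K$ is hyperbolic. Its open book supports the tight contact structure \cite{Hedden}, so $c(h)>0$ \cite{HKM07}. Also $c(h)<1$, because $S^3$ has no taut foliation \cite{HKM08}. Theorem \ref{thm:two} then gives two interior fixed points, hence two essential Nielsen classes, a contradiction.

The Alexander polynomial rules out torus knots, so $K$ is a satellite. Each JSJ torus bounds a nontrivial knot exterior, which meets $S$ in fiber surfaces. Hence each curve in the canonical reduction system of $h$ cuts off a one-holed torus, and there are one or two such curves.

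If there are two, they are not exchanged, since $\tr h_*\neq0$. The piece containing $\partial S$ is then a pair of pants whose mapping torus is a composing space. So $K$ is a connected sum of two genus-one fibered knots. By additivity of the concordance invariant, both are right-handed trefoils.

Suppose instead that there is one curve. The piece containing $\partial S$ is a two-holed torus. Collapse its boundary components to points $p,p'$, giving a periodic or pseudo-Anosov map $f'$ of the torus which fixes both. Its characteristic polynomial is $t^2-t+1$, so $L(f')=1$. A periodic map with this polynomial has just one fixed point, so $f'$ is pseudo-Anosov relative to $\{p,p'\}$. The elliptic involution exchanging $p$ and $p'$ commutes with its mapping class \cite{BH}, so these two points have the same number $k$ of prongs.

If $k\geq2$ there are no poles, and hence no singularities at all. Then $f'$ is Anosov, which is impossible with trace $1$. If $k=1$, then $p$ and $p'$ have index $0$, so $f'$ has a third fixed point. That point and the fixed prong on $\partial S$ give two essential Nielsen classes of $h$, a contradiction.
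\end{proof}

\end{document}
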